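# Gaussian Index Coding with Any Number of Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gaussian index coding, a transmitter broadcasts independent messages to $K$ receivers, each with its own noise variance, demands and prior knowledge of messages. We study this problem for arbitrary $K$. We attach an explicit power cost to a noiseless *layered index code*. For every instance, the least cost is within a factor $\min\{K,1+\ln(N_{\max}/N_{\min})\}$ of the least transmit power. Minimizing the same cost over polymatroids gives a converse whose loss tends to $0$ dB as consecutive noise variances move apart. Linear codes attain the polymatroid cost for any number of multicast sessions with side information, and at high rates for every acyclic side information graph. This determines the minimum power of both families to within a vanishing gap. Finally, we find the exact capacity region, for any number of receivers and any noise variances, when the demands are nested and each receiver knows an arbitrary part of what it subscribes to.

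## I. Introduction

In index coding, a sender serves several receivers that each know some messages and want others [2]. In the Gaussian version, the receivers hear the sender through additive noise of different variances. Side information is then useful in two ways. It permits coding across messages, as in the noiseless problem. It also lets a weak receiver cancel signals meant for stronger ones.

Natarajan, Hong and Viterbo [1] constructed lattice codes for the case in which every receiver wants every message. They pointed out that the capacity under general demands was known only for two receivers, and they studied one three-receiver example. This paper addresses general demands with any number of receivers.

### A. Background

Bergmans [3] found the capacity region without side information, and Tuncel [4] found it when all receivers want all messages. Lattice codes achieve the latter region [5]. The two-receiver problem is solved in [6], [7].

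For three receivers with private messages, Yoo, Liu and Xue [8] obtained a constant-gap approximation. Sima and Chen [9] found the capacity of 46 of the 64 configurations, and Asadi, Ong and Johnson [10] that of 52. The outer bound of [9] extends to more receivers. We know of no matching inner bound for general $K$.

We use several ideas from earlier work:

- Superposition of codewords indexed by several messages, decoded with the help of side information, appears in [4], [7], [10].
- Converses by channel simulation underlie network equivalence [11] and approximate source–channel separation [12]. Lemma 4 adapts that idea.
- Polymatroid bounds for noiseless index coding are studied in [18].
- Our analytic tools are the I-MMSE relation [13] and Costa's concavity of entropy power [14]. Their use in broadcast converses, and the extremal role of superposition codes, are developed in [16], [17].

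### B. Contributions

We express the transmit power of a layered index code through a recursion with three conditional entropies per receiver. Theorem 1 (Section III) compares this cost with the true minimum power for **every** instance. It gives an approximation whose factor is bounded independently of $K$ for a given range of noise variances. It also gives a polymatroid converse that loses only the factor $\prod_j(1+\sqrt{N_{j+1}/N_j})$.

We evaluate these bounds for several simultaneous multicast sessions (Theorem 2, Section IV) and for all acyclic side information graphs (Theorem 3, Section V). Theorem 4 (Section VI) gives the **exact** capacity region under nested demands. It contains the Gaussian regions of Bergmans and Tuncel as its two extreme cases.

We do not obtain the exact capacity of every instance. That problem contains noiseless index coding.

*Notation:* Logarithms are natural and $C(x)=\frac12\ln(1+x)$. The messages are $w_1,\dots,w_M$, with rates $R=(R_1,\dots,R_M)$. We write $w_S=(w_k)_{k\in S}$ and $R(S)=\sum_{k\in S}R_k$. Receiver $j$ has noise variance $N_j$, knows $w_{S_j}$ and demands $w_{D_j}$, where $D_j\neq\varnothing$ and $D_j\cap S_j=\varnothing$. Every message is demanded by some receiver. Receivers are numbered from weakest to strongest, so $N_1\ge\dots\ge N_K>0$. We put
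$$N_{K+1}=0,\qquad d_j=N_j-N_{j+1},\qquad s_j=1/N_j,\qquad s_0=0.$$

## II. Motivating Example

This section is informal. Its conclusion is a special case of Theorem 3.

**Example 1.** Let $K=3$, with $N_1\gg N_2\gg N_3$ and large rates. Receiver $j$ demands $w_j$, and receiver 1 knows $w_3$. Put $p_l=d_le^{2(R_1+\dots+R_l)}$. Without side information, the least power satisfies $P+N_1=p_1+p_2+p_3$ [3].

Think of the transmitted signal as a stream of digits, of which receiver $j$ hears about the first $\frac12\ln(P/N_j)$ nats. Suppose that the layers it does not decode have power $a$, and put $\theta_j=N_j/(N_j+a)$. These layers cost receiver $j$ about $\frac12\ln(1/\theta_j)$ nats. Between the end of its data and the start of these layers, the stronger receivers see a band of $\frac12\ln(1/(1-\theta_j))$ nats. We call this band the *guard* of receiver $j$. The transmitter may fill it with anything receiver $j$ can compute.

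The guard of receiver 1 can carry a piece of $w_3$. This helps receiver 3, but the band is lost to receiver 2. The guard of receiver 2 carries nothing useful. With $\Lambda=P+N_1$, the three receivers therefore need
$$p_1\le\Lambda\theta_1,\qquad p_2\le\Lambda\theta_2(1-\theta_1),\qquad p_3\le\Lambda(1-\theta_2).$$
The least $\Lambda$ is the larger root of $(\Lambda-p_1)(\Lambda-p_3)=p_2\Lambda$. When all $p_l$ equal $p$, it is about $2.62p$, compared with $3p$. We will prove that no code does better asymptotically. ∎

## III. Layered Index Codes

We first record a property of arbitrary codes for the Gaussian channel (Section III-A). We then define layered index codes and their cost (Section III-B), and compare this cost with the minimum power (Section III-C).

### A. Codes in Gaussian noise

The messages are independent, and $w_k$ is uniform on $\lceil e^{nR_k}\rceil$ values. A code maps $w=(w_1,\dots,w_M)$ to $x\in\mathbb R^n$ with $\|x\|^2\le nP$. Let $P^*(R)$ be the infimum of the powers for which the average error probability can tend to zero. The capacity region at power $P$ is the closure of the set of rate tuples achievable with that power.

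Let $y(s)=sx+B(s)$, where $B$ is a standard Brownian motion in $\mathbb R^n$. Then $y(s)$ is a sufficient statistic for the path up to time $s$, and $y(s_j)$ is equivalent to the output at receiver $j$. For $0\le u\le v$, put
$$I_S(u,v)=\tfrac1n I\big(w;y(v)\mid y(u),w_S\big).$$

**Lemma 1.** For every code there are numbers $a_S[u,v]\in[0,P]$ such that
$$I_S(u,v)=C(v\,a_S[u,v])-C(u\,a_S[u,v]).$$
They are nonincreasing in $S$ and vanish when $S$ contains all messages. Moreover, $a_S[u,v]\ge a_S[v,v']$ for $u\le v\le v'$.

*Proof.* Let $\Sigma=\operatorname{Cov}(x\mid y(s),w_S)$ and $\mu_S(s)=\frac1n\mathbb E\operatorname{tr}\Sigma$. We use the known identities [13], [15]
$$I_S(u,v)=\tfrac12\int_u^v\mu_S(s)\,ds,\qquad \mu_S'(s)=-\tfrac1n\mathbb E\operatorname{tr}\Sigma^2 .$$
By Cauchy–Schwarz, $\mu_S'\le-\mu_S^2$. Either $\mu_S$ vanishes identically, or $1/\mu_S(s)-s$ is nondecreasing and at least $1/P$. Hence $\mu_S(s)=\alpha_S(s)/(1+s\alpha_S(s))$ for a nonincreasing function $\alpha_S$ with values in $[0,P]$. Conditioning reduces $\mu_S$, so $\alpha_S$ is also nonincreasing in $S$.

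For $u<v$, the function
$$a\mapsto C(av)-C(au)=\tfrac12\int_u^v\frac{a}{1+as}\,ds$$
is continuous and strictly increasing. This defines $a_S[u,v]$ and places it in $[\alpha_S(v),\alpha_S(u)]$. For $u=v$, take $\alpha_S(u)$. The stated properties follow. ∎

### B. Layered index codes and their cost

**Definition 1.** Given nonnegative triples $(\ell_j,m_j,r_j)$ for $j=1,\dots,K$, put $\Pi_K=0$ and
$$\Pi_{j-1}=\max\big\{\Pi_je^{2\ell_j}+d_j,\ \ \Pi_je^{2m_j}+d_je^{2r_j}\big\}.\tag{1}$$
The *cost* of the triples is $\Pi_0-N_1$.

The cost is continuous and nondecreasing in every entry. The function $\ln\Pi_0$ is convex, because sums, products and maxima preserve log-convexity.

**Definition 2.** A *layered index code* consists of independent uniform messages on finite sets, a scale $\tau>0$, packets $X_1,\dots,X_K$ that are functions of the messages, and a function $V_j$ of $X_{\le j}$ for each $j$. We require $w_{D_j}$ to be a function of $(X_{<j},V_j,w_{S_j})$. With $h=H/\tau$, the triples of the code are
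$$\ell_j=h(X_j\mid X_{<j}),\qquad r_j=h(V_j\mid X_{<j},w_{S_j}),\qquad m_j=r_j+h(X_j\mid X_{<j},V_j).$$
Let $P_{\rm code}(R)$ be the infimum of the cost over such codes with $h(w_k)\ge R_k$ for all $k$.

A layered index code is a noiseless object. Receiver $j$ reads the earlier packets and the part $V_j$ of its own.

**Definition 3.** Let $h$ be a polymatroid (a normalized, monotone, submodular set function) on $\{w_1,\dots,w_M,X_1,\dots,X_K\}$, and write $h(A\mid B)=h(A\cup B)-h(B)$. Call $h$ *admissible* if it is additive on the messages, $h(w_k)\ge R_k$ for all $k$, and $h(w_{D_j}\mid X_{\le j},w_{S_j})=0$ for all $j$. Its triples are
$$\ell_j=h(X_j\mid X_{<j}),\qquad m_j=h(X_j\mid X_{<j},w_{S_j}),\qquad r_j=h(w_{D_j}\mid X_{<j},w_{S_j}).\tag{2}$$
Let $P_{\rm poly}(R)$ be the infimum of the cost over admissible $h$. Let $P_{\rm lin}(R)$ be the infimum over those admissible $h$ that are positive multiples of the rank function of a linear code. In a linear code, the messages are vectors over a finite field and the packets are linear functions of them.

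Thus $P_{\rm poly}$ is the value of a finite convex program. In both definitions we write $q_j=m_j-r_j$. For an admissible polymatroid, the chain rule gives
$$q_j=h(X_j\mid X_{<j},w_{S_j\cup D_j}).\tag{3}$$

### C. Bounds on the minimum power

Define
$$\kappa_0=\sum_{j=1}^K\frac{d_j}{N_j}\le\min\Big\{K,\ 1+\ln\frac{N_1}{N_K}\Big\},\qquad \kappa=\prod_{j=1}^{K-1}\Big(1+\sqrt{N_{j+1}/N_j}\Big).$$
The bound on $\kappa_0$ follows from $1-t\le\ln(1/t)$.

**Theorem 1.** For any number of receivers and any demands, side information, noise variances and rates, we have $P_{\rm poly}\le P_{\rm code}\le P_{\rm lin}$ and
$$\frac{P_{\rm code}}{\kappa_0}\le P^*\le P_{\rm code},\tag{4}$$
$$\frac{P_{\rm poly}+N_1}{\kappa}\le P^*+N_1\le P_{\rm lin}+N_1.\tag{5}$$

For example, if the noise variances span 30 dB, then (4) loses less than 9 dB, however many receivers there are. For fixed $K$, the factor $\kappa$ tends to 1 as the ratios $N_j/N_{j+1}$ grow. In that regime, the only remaining gap in (5) is the noiseless one between linear codes and polymatroids.

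The entropy function of a layered index code is admissible, and its triples (2) are entrywise at most those of Definition 2. Hence $P_{\rm poly}\le P_{\rm code}$. The next four lemmas prove the rest of the theorem.

**Lemma 2.** $P_{\rm code}\le P_{\rm lin}$.

*Proof.* Identify each variable of a linear code with the space of linear forms that it spans. Take
$$V_j=\langle X_{\le j}\rangle\cap\langle X_{<j},w_{S_j},w_{D_j}\rangle .$$
By admissibility, each form $f$ of $w_{D_j}$ equals $f'+f''$ with $f'\in\langle X_{\le j}\rangle$ and $f''\in\langle w_{S_j}\rangle$. Then $f'=f-f''$ lies in $V_j$. So $V_j$ and $w_{D_j}$ determine each other given $(X_{<j},w_{S_j})$, and the two definitions of $r_j$ agree.

The dimension formula for an intersection gives
$$h(X_j\mid X_{<j},V_j)=h(X_j\mid X_{<j},w_{S_j\cup D_j}).$$
By (3), the two definitions of $m_j$ also agree. ∎

**Lemma 3.** $P^*\le P_{\rm code}$.

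*Proof.* See Appendix A. ∎

**Lemma 4.** $P_{\rm code}\le\kappa_0P^*$.

*Proof.* See Appendix B. ∎

The main converse cuts the path $y(\cdot)$ *between* consecutive receivers. Each receiver then lies inside its own segment, and Lemma 1 relates what it learns from that segment to what it leaves unresolved.

**Lemma 5.** $P_{\rm poly}+N_1\le\kappa(P^*+N_1)$.

*Proof.* Take a sequence of codes of power $P>0$ with vanishing error probability. Put $u_0=0$, $u_K=s_K$, and $u_j=\sqrt{s_js_{j+1}}$ for $0<j<K$. Let
$$X_j=y(u_j)-y(u_{j-1}),\qquad h(A)=\tfrac1nI(w;A).$$
The messages and the increments $X_j$ are conditionally independent given $w$, so $h$ is a polymatroid. Pass to a subsequence along which $h$ and the bounded parameters below converge. By Fano's inequality, the limit is admissible.

*Bounds on the triples.* Put $b_j=P/(1+Pu_j)$. Fix $j$ and write
$$u=u_{j-1},\quad b=b_{j-1},\quad U=S_j\cup D_j,\quad a=a_U[u,s_j],\quad c=\frac{a}{1+au}\le b.$$
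For $v\ge u$, we have $C(Pv)-C(Pu)=C(b(v-u))$ and $C(av)-C(au)=C(c(v-u))$.

Since $\ell_j=I_\varnothing(u,u_j)$, Lemma 1 gives
$$e^{2\ell_j}\le1+b(u_j-u)=b/b_j.\tag{6}$$
Next, $q_j=I_U(u,s_j)+I_U(s_j,u_j)$ and $a_U[s_j,u_j]\le a$. Therefore
$$e^{2q_j}\le1+c(u_j-u)\le1+cu_j.\tag{7}$$
Finally, receiver $j$ decodes at time $s_j$. In the limit, this gives
$$r_j=I_{S_j}(u,s_j)-I_U(u,s_j)\le C(b(s_j-u))-C(c(s_j-u)).$$
Because $c\le b$, the function $C(b\sigma)-C(c\sigma)$ is nondecreasing in $\sigma$. Hence
$$e^{2r_j}\le\frac{N_j+b}{N_j+c}.\tag{8}$$

*The recursion.* For $0<j<K$, let $\eta_j=\sqrt{N_{j+1}/N_j}$. Then $N_{j+1}u_j=\eta_j$ and $b_j\le1/u_j=\eta_jN_j$. We claim that
$$\Pi_j\le(b_j+N_{j+1})\prod_{j<i<K}(1+\eta_i),\qquad 0\le j<K.$$
For $j=K-1$, this follows from $\Pi_{K-1}=N_Ke^{2r_K}$ and (8). For the step from $j$ to $j-1$, (6) gives
$$(b_j+N_{j+1})e^{2\ell_j}+d_j\le b+N_{j+1}(1+bu_j)+d_j\le(1+\eta_j)(b+N_j).$$
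Also, (7) gives
$$(b_j+N_{j+1})e^{2q_j}+d_j\le N_j+b_j+c(b_ju_j+\eta_j)\le(1+\eta_j)(N_j+c).$$
Multiplying by (8) cancels the unknown $c$ and again yields the bound $(1+\eta_j)(b+N_j)$. These two estimates control the two terms of (1), so the claim follows. At $j=0$, it reads $\Pi_0\le\kappa(P+N_1)$. ∎

## IV. Several Multicast Sessions

Suppose that the messages are partitioned into sessions $W_1,\dots,W_G$. Receiver $j$ subscribes to session $g(j)$, knows an arbitrary part of it, and wants the rest. Thus $S_j\cup D_j=W_{g(j)}$. Receivers of different sessions may be interleaved in any order of strength.

The case $G=1$ is the problem of [1]. The general case includes the decode-and-forward downlinks of multi-pair two-way relays and of multiway relays with several clusters [20].

An *allocation* is an array $z_{j,g}$ that is nondecreasing in $j$, with $z_{0,g}=0$ and $z_{j,g(j)}\ge R(D_j)$. Here $z_{j,g}$ is the rate given to session $g$ in the first $j$ packets. The triples of an allocation are
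$$\ell_j=\sum_g(z_{j,g}-z_{j-1,g}),\qquad r_j=\big(R(D_j)-z_{j-1,g(j)}\big)^+,\qquad m_j=r_j+\sum_{g\ne g(j)}(z_{j,g}-z_{j-1,g}).$$
Let $P_{\rm ses}$ be the infimum of their cost. This is a convex program in $KG$ variables.

**Theorem 2.** For multicast sessions, at all rates, $P_{\rm poly}=P_{\rm code}=P_{\rm lin}=P_{\rm ses}$. Consequently,
$$\max\Big\{\frac{P_{\rm ses}}{\kappa_0},\ \frac{P_{\rm ses}+N_1}{\kappa}-N_1\Big\}\le P^*\le P_{\rm ses}.$$

*Proof.* Given an allocation, encode each session with a Cauchy matrix over a large field. Every square submatrix of such a matrix is nonsingular. Let packet $j$ contain fresh coded symbols of session $g$ at rate $z_{j,g}-z_{j-1,g}$. Every receiver then decodes, and the triples (2) are at most those of the allocation. Rounding to a whole number of symbols changes the cost arbitrarily little at a large scale. Thus $P_{\rm lin}\le P_{\rm ses}$.

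Conversely, let $h$ be admissible, with triples (2). Put
$$v_{j,g}=h(X_{\le j})-h(X_{\le j}\mid w_{W_g}),\qquad L_j=h(X_{\le j})=\ell_1+\dots+\ell_j.$$
Submodularity makes $v_{j,g}$ nondecreasing in $j$. Independence of the sessions gives $\sum_gv_{j,g}\le L_j$. Since $S_j\cup D_j=W_{g(j)}$, the chain rule and (3) give
$$v_{j,g(j)}\ge R(D_j),\qquad r_j\ge R(D_j)-v_{j-1,g(j)},\qquad v_{j,g(j)}-v_{j-1,g(j)}=\ell_j-q_j.\tag{9}$$

We construct vectors $z_j=(z_{j,g})_g$ backwards from $z_K=v_K$, maintaining $z_j\ge v_j$ and $\sum_gz_{j,g}\le L_j$. Given $z_j$, perform two steps.

1. Lower coordinate $g(j)$ by $\ell_j-q_j$. By (9), the result is still at least $v_{j-1}$.
2. Lower arbitrary coordinates, staying at or above $v_{j-1}$. Stop when a further total of $q_j$ has been removed or when $v_{j-1}$ is reached.

The resulting $z_{j-1}$ has sum at most $L_{j-1}$ in either case. In particular, $z_0=0$. By (9), $z$ is an allocation, and its values of $\ell_j$, $q_j$ and $r_j$ are at most those of $h$. Hence $P_{\rm ses}\le P_{\rm poly}$, and Theorem 1 completes the proof. ∎

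## V. Private Messages with Acyclic Side Information

Now let $M=K$ and $D_j=\{j\}$. The side information graph has an arc $j\to k$ whenever $k\in S_j$. We assume that it has no directed cycle. Arcs may point toward stronger or weaker receivers.

Let $t(j)$ be the smallest $k>j$ that can be reached from $j$ by a directed path whose interior vertices are all smaller than $j$. Put $t(j)=\infty$ if there is no such $k$. As the construction below shows, $t(j)$ is the first receiver to which the guard of receiver $j$ can deliver data.

Put $p_l=d_le^{2(R_1+\dots+R_l)}$. Let $\lambda$ be the least $\Lambda$ for which some $\theta\in[0,1]^K$ satisfies
$$p_l\le\Lambda\,\theta_l\prod_{j:\ j<l<t(j)}(1-\theta_j),\qquad l=1,\dots,K.\tag{10}$$
This system has the form of the condition in the Lovász local lemma. A given $\Lambda$ can be tested in one pass, by choosing each $\theta_l$ in turn as small as possible.

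**Theorem 3.** For every acyclic side information graph and all rates with $\rho=\min_jR_j>0$,
$$\frac\lambda\kappa\le P^*+N_1\le\lambda\,\frac{(1+e^{-\rho})^K}{1-e^{-\rho/K}}.$$
In particular, for fixed $K$, we have $(P^*+N_1)/\lambda\to1$ uniformly as $\rho\to\infty$ and $\min_{j<K}N_j/N_{j+1}\to\infty$.

The theorem follows from (5) and the next two lemmas.

**Lemma 6.** $P_{\rm poly}+N_1\ge\lambda$.

*Proof.* Let $h$ be admissible, and put $\theta_j=d_je^{2r_j}/\Pi_{j-1}\in[0,1]$. For $j<K$, (1) gives
$$e^{2\ell_j}\le\frac{\Pi_{j-1}}{\Pi_j},\qquad e^{2m_j}\le(1-\theta_j)\frac{\Pi_{j-1}}{\Pi_j}.\tag{11}$$

Fix $l$, and suppose that $j\le l<t(j)$. Let $A_j$ be the set of vertices smaller than $j$ that are reachable from $j$ through vertices smaller than $j$. By acyclicity and the definition of $t(j)$, every out-neighbour of $A_j\cup\{j\}$ lies in $A_j$ or exceeds $l$. Applying the decoding constraints to the vertices of $A_j$, sinks first, gives
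$$h(w_{S_j}\mid X_{<j},w_{>l})=0.\tag{12}$$
The same order of decoding gives $h(w_{<l}\mid X_{<l},w_{\ge l})=0$. Therefore
$$R_1+\dots+R_l\le h(w_{\le l}\mid w_{>l})\le\sum_{j<l}h(X_j\mid X_{<j},w_{>l})+h(w_l\mid X_{<l},w_{>l}).$$
By (12) with $j=l$, the last term is at most $r_l$. The $j$th summand is at most $\ell_j$, and by (12) it is at most $m_j$ when $l<t(j)$. Substituting (11) and telescoping gives (10) with $\Lambda=\Pi_0$. ∎

**Lemma 7.** $P_{\rm lin}+N_1\le\lambda(1+e^{-\rho})^K/(1-e^{-\rho/K})$.

*Proof.* Take an optimal $\theta$ in (10) and multiply it by $1-e^{-\rho/K}$. The new vector, still called $\theta$, satisfies (10) with $\Lambda=\lambda/(1-e^{-\rho/K})$. Its guard sizes satisfy
$$\delta_j:=-\tfrac12\ln(1-\theta_j)\le\rho/(2K).$$

*The code.* Start with $X_l=w_l$. For each $j$ with $t(j)<\infty$, choose a path $j\to v_1\to\dots\to v_k=t(j)$ as in the definition of $t(j)$. Reserve a piece $\pi_i$ of rate $\delta_j$ in each $w_{v_i}$. The total rate reserved in any message is at most $\rho/2$, so the pieces can be disjoint. Modify the packets as follows.

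1. Append $\pi_1$ to $X_j$.
2. For $i<k$, replace $\pi_i$ in $X_{v_i}$ by $\pi_i+\pi_{i+1}$.
3. Delete $\pi_k$ from $X_{t(j)}$.

For $i<k$, receiver $v_i$ knows $\pi_{i+1}$ and recovers $\pi_i$. Receiver $t(j)$ reads $X_j$ and $X_{v_1},\dots,X_{v_{k-1}}$, and recovers $\pi_1,\dots,\pi_k$ in turn. The code is therefore admissible. Rounding is harmless, as before.

Put $\rho_l=R_l-\sum_{j:t(j)=l}\delta_j\ge\rho/2$. Receiver $l$ knows the piece appended to its own packet. Hence
$$\ell_l\le\rho_l+\delta_l,\qquad r_l\le m_l\le\rho_l.$$

*The cost.* Let $\Lambda_l=\Lambda\exp\big(-2\sum_{i\le l}(\rho_i+\delta_i)\big)$. We have
$$\sum_{i\le l}\rho_i+\sum_{i<l}\delta_i=\sum_{i\le l}R_i+\sum_{i:\ i<l<t(i)}\delta_i,$$
so (10) says that $d_le^{2\rho_l}\le\theta_l\Lambda_{l-1}$. Also, $\Lambda_le^{2\rho_l}=(1-\theta_l)\Lambda_{l-1}$. It follows that
$$\Lambda_le^{2m_l}+d_le^{2r_l}\le\Lambda_{l-1},\qquad \Lambda_le^{2\ell_l}+d_l\le(1+e^{-\rho})\Lambda_{l-1}.$$
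Backward induction in (1) gives $\Pi_0\le(1+e^{-\rho})^K\Lambda$. ∎

**Example 2.** Suppose that all $p_l$ equal $p$. Without side information, $\lambda=Kp$. If each receiver $j<K$ knows only $w_{j+1}$, then $\lambda=p$.

If instead each receiver $j\le K-2$ knows only $w_{j+2}$, the product in (10) is $1-\theta_{l-1}$ for $l\ge2$. With equality in (10), the products $Z_l=\prod_{j\le l}(1-\theta_j)$ obey $Z_l=Z_{l-1}-(p/\Lambda)Z_{l-2}$, with $Z_0=Z_{-1}=1$. Solving this recurrence gives
$$\lambda=4p\cos^2\frac{\pi}{K+2}<4p.$$
Thus a penalty of $10\log_{10}K$ dB falls to about 6 dB at most, although no receiver knows the message of its neighbour. ∎

## VI. Nested Demands: The Exact Capacity Region

Call an instance *nested* if the sets $S_j\cup D_j$ form a chain. Write this chain as $\varnothing=T_0\subset T_1\subset\dots\subset T_L$, with $S_j\cup D_j=T_{c(j)}$. The set $T_L$ contains all messages.

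This models the retransmission of content with $L$ quality levels. Receiver $j$ subscribes to level $c(j)$ and already holds an arbitrary part of it. A weak receiver may subscribe to more than a strong one.

The class is larger than it first appears. If $i<j$ and $S_i\subseteq S_j\cup D_j$, then receiver $j$ can add noise and run decoder $i$. Adding $D_i\setminus S_j$ to $D_j$ therefore leaves the capacity region unchanged. The theorem below applies to every instance that becomes nested after such steps, including the one in [1, Sec. VI].

**Theorem 4.** The capacity region of a nested instance at power $P$ consists of the tuples $R\ge0$ for which there is an array
$$a_{i,k}\in[0,P],\qquad 0\le i\le L,\quad 1\le k\le K,$$
nonincreasing in each index and with $a_{L,k}=0$, such that
$$R(D_j\setminus T_i)\le F_{i,j}-F_{c(j),j}\qquad\text{for all }j\text{ and all }i<c(j).\tag{13}$$
Here
$$F_{i,j}=\sum_{k=1}^j\big[C(a_{i,k}s_k)-C(a_{i,k}s_{k-1})\big].$$

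*Proof.* Given a code, take $a_{i,k}=a_{T_i}[s_{k-1},s_k]$. By Lemma 1, this array has the required form, and $nF_{i,j}=I(w;y(s_j)\mid w_{T_i})$. Put $c=c(j)$. Since $S_j\subseteq T_c$, Fano's inequality gives
$$\begin{aligned}nR(D_j\setminus T_i)-o(n)&\le I(w_{T_c};y(s_j)\mid w_{T_i},w_{S_j})\\&\le I(w_{T_c};y(s_j)\mid w_{T_i})=n(F_{i,j}-F_{c,j}).\end{aligned}$$
The arrays form a compact set, so the converse follows. Achievability is Lemma 8. ∎

**Lemma 8.** For every array as in Theorem 4, all tuples satisfying (13) lie in the capacity region.

*Proof.* See Appendix C. The proof constructs one superposition code that realizes all rows of the array simultaneously. ∎

For $L=1$, the choice $a_{0,k}=P$ gives Tuncel's conditions $R(D_j)\le C(P/N_j)$. Private messages without side information give, after the enlargement above, $T_j=\{1,\dots,j\}$ and hence Bergmans' region.

The region is computable by convex programming. For distinct noise variances, use the variables $f_{i,k}=C(a_{i,k}s_k)-C(a_{i,k}s_{k-1})$. All constraints become linear except $a_{i,k+1}\le a_{i,k}$, which becomes
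$$e^{2f_{i,k+1}}+\omega_ke^{-2f_{i,k}}\le1+\omega_k,\qquad \omega_k=\frac{s_{k+1}-s_k}{s_k-s_{k-1}}.$$

## VII. Conclusion and Discussion

We have related Gaussian index coding with any number of receivers to a noiseless problem through the recursion (1). For every instance, the two problems agree within the factor $\kappa_0$. When the noise variances are well separated, the minimum power is determined to within a vanishing gap wherever linear codes attain the polymatroid cost. This holds for multicast sessions at all rates, and asymptotically for acyclic graphs at high rates. For nested demands, the capacity region is exact at all noise levels.

There are three limitations. First, Theorem 1 does not evaluate $P_{\rm code}$ in general, and linear codes can be suboptimal even without noise [21]. Second, $\kappa$ is not close to 1 when two receivers have comparable noise variances. Third, our schemes use random Gaussian codebooks. It would be useful to replace their layers by lattice index codes of the kind developed in [1], [5].

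## Appendix: Proofs of Lemmas

In the random coding arguments, we meet the power constraint in the usual way. We leave an arbitrarily small power margin and replace any transmitted vector that violates the constraint by zero.

### A. Proof of Lemma 3

Apply a layered index code to $\lceil n/\tau\rceil$ independent copies of its messages, and use bold letters for the resulting sequences. Increase $\ell_j,q_j,r_j$ by $2\epsilon,\epsilon,\epsilon$, respectively, and compute (1) with these values. Put
$$B_j=\Pi_j-N_{j+1},\qquad A_j=\Pi_je^{2q_j}-N_{j+1}.$$
Then $A_K=B_K=0$. Since $\ell_j\ge q_j$, (1) gives $B_j\le A_j\le B_{j-1}$.

For each $j$, use two independent i.i.d. Gaussian codebooks. The upper one has power $B_{j-1}-A_j$ and is indexed by $(\mathbf X_{<j},\mathbf V_j)$. The lower one has power $A_j-B_j$ and is indexed by $\mathbf X_{\le j}$. It is absent for $j=K$. Transmit the sum of all the codewords, which has power $B_0=\Pi_0-N_1$.

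Receiver $j$ successively decodes both layers of packets $1,\dots,j-1$, and then the upper layer of packet $j$. At each step it treats later layers as Gaussian noise and searches the conditionally typical values of the index. Distinct candidates have independent codewords. A step therefore succeeds with probability tending to one if the conditional entropy of the index, per channel use, is below the capacity of the layer.

For a receiver $i>j$, we have $N_i\le N_{j+1}$. The upper and lower layers of packet $j$ thus have capacities at least
$$\tfrac12\ln\frac{\Pi_{j-1}-d_j}{\Pi_je^{2q_j}}\ge\ell_j-q_j\qquad\text{and}\qquad\tfrac12\ln\frac{\Pi_je^{2q_j}}{\Pi_j}=q_j.$$
These exceed $h(V_j\mid X_{<j})$ and $h(X_j\mid X_{<j},V_j)$, respectively.

For receiver $j$, the upper layer has capacity
$$\tfrac12\ln\frac{\Pi_{j-1}}{\Pi_je^{2q_j}+d_j}\ge r_j>h(V_j\mid X_{<j},w_{S_j}).$$
Using its side information, it recovers $\mathbf V_j$ and hence its demand. Let $\epsilon\to0$. ∎

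### B. Proof of Lemma 4

We use the conditional strong functional representation lemma [19]. It states that if $I=I(A;Y\mid U)$ is finite, then $Y$ can be realized as a function of $(A,U,\Omega)$, where $\Omega$ is independent of $(A,U)$ and, in bits,
$$H(Y\mid U,\Omega)\le I+\log_2(I+1)+4.$$

Take codes of power $P$ with vanishing error probability, and put $Y_j=y(s_j)$. Apply the lemma successively with $A=w$ and $U=Y_{<j}$, using independent seeds. We obtain a combined seed $\Omega$, independent of $w$, such that every $Y_j$ is a function of $(w,\Omega)$ and
$$H(Y_{\le j}\mid\Omega)\le I(w;Y_{\le j})+O(\ln n)\le nC(Ps_j)+O(\ln n).$$
Let $E_j$ equal $w_{D_j}$ if decoder $j$ errs, and a blank symbol otherwise. Then $H(E_j)=o(n)$. For each value of $\Omega$, the choice $X_j=V_j=(Y_j,E_j)$ is a layered index code.

The entropies $H(X_{\le j}\mid\Omega=\omega)$ are bounded in $\omega$. Their means can therefore be approximated simultaneously by averages over finitely many seeds. Running the corresponding codes on independent copies of the messages gives one code with
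$$\ell_1+\dots+\ell_j\le C(Ps_j)+o(1),\qquad r_j=m_j\le\ell_j.$$
Now (1) gives $\Pi_{j-1}\le(\Pi_j+d_j)e^{2\ell_j}$. Hence
$$\Pi_0\le\sum_jd_j(1+Ps_j)+o(1)=N_1+\kappa_0P+o(1).\qquad∎$$

### C. Proof of Lemma 8

*Layers.* Let $\beta_0>\beta_1>\dots>\beta_Q=0$ be the distinct entries of the array. For $1\le\nu\le Q$, layer $\nu$ has power $\beta_{\nu-1}-\beta_\nu$. The total power is $\beta_0\le P$. Put
$$\gamma_\nu(s)=C(\beta_{\nu-1}s)-C(\beta_\nu s)=\int_{\beta_\nu}^{\beta_{\nu-1}}\frac{s\,dz}{2(1+zs)}.\tag{14}$$
This function is nondecreasing in $s$.

Let $k(\nu,i)$ be the largest $k$ with $a_{i,k}\ge\beta_{\nu-1}$, or $0$ if there is none. Put $\phi_{\nu,i}=\gamma_\nu(s_{k(\nu,i)})$. Then $\phi_{\nu,i}$ is nonincreasing in $i$, and $\phi_{\nu,L}=0$. We have $C(a_{i,k}s)=\sum_{\nu:\,k\le k(\nu,i)}\gamma_\nu(s)$, so telescoping in $k$ gives
$$F_{i,j}=\sum_\nu\min\{\gamma_\nu(s_j),\phi_{\nu,i}\}.\tag{15}$$

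*Encoding.* For each $\nu$ and $1\le i\le L$, let $J_{\nu,i}$ be the value at $w_{T_i}$ of an independent, uniformly random function with $\lceil e^{n(\phi_{\nu,i-1}-\phi_{\nu,i})}\rceil$ possible values. Layer $\nu$ uses an independent i.i.d. Gaussian codebook indexed by $(J_{\nu,1},\dots,J_{\nu,L})$. Transmit the sum of the layers.

*Decoding.* Fix receiver $j$, and write $c=c(j)$, $s=s_j$ and $a=a_{c,j}$. Let $\mathcal A=\{\nu:\beta_{\nu-1}>a\}$. The layers outside $\mathcal A$ have total power $a$ and are treated as noise.

For $\nu\in\mathcal A$, we have $\phi_{\nu,c}\le\gamma_\nu(s)$. For $\nu\notin\mathcal A$ and $i\le c$, we have $\phi_{\nu,i}\ge\gamma_\nu(s)$. Hence (15) gives
$$F_{i,j}-F_{c,j}=\sum_{\nu\in\mathcal A}\big(\min\{\gamma_\nu(s),\phi_{\nu,i}\}-\phi_{\nu,c}\big).\tag{16}$$

The receiver considers the values $\tilde w_{T_c}$ that agree with its side information. It accepts a value if, for some choice of the remaining indices $J_{\nu,i}$ with $i>c$, the codewords of the layers in $\mathcal A$ are jointly typical with its output. The true value is accepted with probability tending to one.

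*Error probability.* Classify a wrong candidate by the largest $i<c$ with $\tilde w_{T_i}=w_{T_i}$, and by the set $\mathcal B\subseteq\mathcal A$ of layers in which its full index differs from the true one. Up to arbitrarily small terms in the exponents, the following hold.

- There are at most $e^{nR(D_j\setminus T_i)}$ such values $\tilde w_{T_c}$.
- For each $\nu\in\mathcal B$, there are at most $e^{n\phi_{\nu,c}}$ choices of the remaining indices.
- For each $\nu\in\mathcal A\setminus\mathcal B$, the remaining indices are forced, and $J_{\nu,i+1},\dots,J_{\nu,c}$ must coincide with their true values. These coincidences have probability $e^{-n(\phi_{\nu,i}-\phi_{\nu,c})}$, independently over $\nu$.
- The candidate codewords in $\mathcal B$ are independent of the output and of the true codewords. They pass the test with probability at most $e^{-n[C((a+p)s)-C(as)]}$, where $p$ is their total power.

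The integrand in (14) decreases in $z$, and the intervals for $\nu\in\mathcal B$ are disjoint and lie above $a$. Thus
$$C((a+p)s)-C(as)\ge\sum_{\nu\in\mathcal B}\gamma_\nu(s).$$
By (16), the exponent of the union bound is at most
$$R(D_j\setminus T_i)-\sum_{\nu\in\mathcal B}\big(\gamma_\nu(s)-\phi_{\nu,c}\big)-\sum_{\nu\in\mathcal A\setminus\mathcal B}\big(\phi_{\nu,i}-\phi_{\nu,c}\big)\le R(D_j\setminus T_i)-(F_{i,j}-F_{c,j}).$$
Replace $R$ by $(1-\epsilon)R$. By (13), this exponent is then negative unless $R(D_j\setminus T_i)=0$, in which case there is no wrong candidate of that type. There are finitely many choices of $(j,i,\mathcal B)$, so the error probability vanishes. Let $\epsilon\to0$. ∎
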